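\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\newcommand{\Fbar}{\overline{\mathcal{F}}}
\newcommand{\Xcal}{\mathcal{X}}
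\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\tor}{\mathbf{t}}
\newcommand{\fre}{\mathbf{f}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}

\numberwithin{equation}{section}

\begin{document}
\title{Bricks, definable scalars and $\tau$-tilting finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generic brick conjecture predicts that a $\tau$-tilting infinite algebra admits a ring epimorphism to an infinite dimensional simple artinian ring. The target of such an epimorphism acts on its simple module by definable scalars. We prove the resulting weak form of the conjecture for all finite dimensional algebras over an algebraically closed field: an algebra is $\tau$-tilting finite if and only if each of its bricks has a finite dimensional ring of definable scalars. The proof attaches finite dimensional algebras to a possibly large module which is semistable for a real weight, and uses their Cartan forms to show that they can be enlarged indefinitely.
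\end{abstract}

\maketitle

\section{Introduction}

Ring epimorphisms provide a ring theoretic way of measuring how many silting modules a ring has. Angeleri H\"ugel, Marks and Vit\'oria attached a ring epimorphism to each partial silting module, and proved that over a hereditary ring all homological ring epimorphisms are obtained from minimal silting modules (\cite{AMV1}). They later showed that a finite dimensional algebra $A$ is $\tau$-tilting finite precisely when there are only finitely many epiclasses $A\to B$ with $\Tor_1^A(B,B)=0$, and that all these algebras $B$ are then finite dimensional (\cite{AMV2}). The Kronecker algebra, on the other hand, has many ring epimorphisms with infinite dimensional target, among them one to the matrix ring $M_2(\Kbb(t))$.

Every $\tau$-tilting infinite algebra is expected to behave in this way. The generic brick conjecture of Mousavand and Paquette asks for an infinite dimensional brick of finite length over its endomorphism ring or, equivalently, for a ring epimorphism to an infinite dimensional simple artinian ring. It belongs to a group of open problems surveyed in \cite{MP1}, together with the second brick-Brauer--Thrall conjecture and Demonet's conjecture. The latter asserts that an algebra is $\tau$-tilting finite as soon as it is $E$-finite, that is, as soon as its $g$-vector fan contains all rational points (\cite[Question 3.49]{De}).

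Sentieri proved that every $\tau$-tilting infinite algebra has an infinite dimensional brick (\cite{Se}), but his theorem gives no information on the rings which act on it. Schlegel established the second brick-Brauer--Thrall conjecture for algebras with Krull--Gabriel dimension (\cite{Sch}). Recently, Mousavand and Paquette proved it for all algebras which are not $E$-finite (\cite{MP2}). The remaining difficulty is therefore a $\tau$-tilting infinite algebra whose fan misses only irrational rays. Such a ray contains the class of no map between projective modules, so there is no obvious map at which to localise.

In this paper we treat these rays by passing from ring epimorphisms to Prest's rings of definable scalars (\cite{P1,P2}). A definable scalar of an $A$-module is a linear operator whose graph is described by a finite system of $A$-linear equations. If $A\to B$ is a ring epimorphism, then $B$ acts by definable scalars on each of its modules. The generic brick conjecture thus predicts a brick with an infinite dimensional ring of definable scalars. We prove that such a brick exists over every $\tau$-tilting infinite algebra (Theorem \ref{main}). This strengthens Sentieri's theorem, and it requires no hypothesis on the fan or on the representation type.

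The new ingredient is a construction which starts from a real weight $\theta$ and a possibly large $\theta$-semistable module $Y$. We single out certain finite dimensional algebras $B$ of definable scalars of $Y$. Suppose that the rational weights near $\theta$ lie in the fan. We show that the Cartan form of $B$ is then non-negative at $\theta$. If it is positive there, $B$ can be enlarged by a universal extension. If it vanishes, $Y$ is a module over the target of one of the ring epimorphisms of \cite{AMV1}, and we can use induction on the number of simple modules (Theorem \ref{tower}). Quadratic invariants of $\tau$-rigid modules were used before to detect rational rays outside the fan, in the $\tau$-convergence criterion of Mousavand and Paquette (see the introduction of \cite{MP2}). Here the quadratic form is allowed to change with $B$.

We stress that the generic brick conjecture and Demonet's conjecture remain open. In particular, we do not show that the infinite dimensional algebra constructed in the $E$-finite case is the target of a ring epimorphism. Remark \ref{remains} explains what is missing.

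The paper is organised as follows. Section 2 collects the facts we need on weights, ring epimorphisms and definable scalars. Section 3 contains the construction described above, and Section 4 carries it out in two small cases. The main theorem is proved in Section 5.

\section{Preliminaries}

Throughout, $\Kbb$ is an algebraically closed field and $A$ is a finite dimensional $\Kbb$-algebra, not necessarily basic. Modules are right modules unless stated otherwise. We write $\Mod(A)$ for the category of all modules and $\fmod(A)$ for that of the finite dimensional ones. We put $D=\Hom_\Kbb(-,\Kbb)$. If $W$ is an $A$-bimodule, then $DW$ is regarded as a right module through the left action on $W$. A \textbf{brick} is a module, of arbitrary dimension, whose endomorphism ring is a division ring.

\subsection{Weights and presilting maps}
Choose idempotents $e_1,\dots,e_n$ such that the modules $e_iA$ represent the isomorphism classes of indecomposable projective modules. A \textbf{weight} is a vector $x\in\Rbb^n$, and for $N$ in $\fmod(A)$ we set $x(N)=\sum_i x_i\dim Ne_i$. Following \cite{BKT}, consider the subcategories
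\begin{align*}
\Tbar_x&=\{N\mid x(N'')\ge 0\text{ for all quotients }N''\text{ of }N\},\\
\Tcal_x&=\{N\mid x(N'')> 0\text{ for all non-zero quotients }N''\text{ of }N\},\\
\Fbar_x&=\{N\mid x(N')\le 0\text{ for all submodules }N'\text{ of }N\},\\
\Fcal_x&=\{N\mid x(N')< 0\text{ for all non-zero submodules }N'\text{ of }N\}
\end{align*}
of $\fmod(A)$. Both $(\Tbar_x,\Fcal_x)$ and $(\Tcal_x,\Fbar_x)$ are torsion pairs.

Let $\sigma:P_1\to P_0$ be a map between finitely generated projective modules. We denote by $g(\sigma)\in\mathbb{Z}^n$ the class $[P_0]-[P_1]$, written in the basis $[e_1A],\dots,[e_nA]$. The map $\sigma$ is \textbf{presilting} if $\Hom_A(\sigma,\Coker\sigma)$ is surjective. A rational weight $x$ is \textbf{rigid} if $g(\sigma)=mx$ for some presilting map $\sigma$ and some integer $m\geq1$. The rigid weights are the rational points of the $g$-vector fan, and $A$ is \textbf{$E$-finite} if all rational weights are rigid.

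\begin{lemma}[see \cite{As}]\label{presilting}
Let $\sigma$ be presilting with $g(\sigma)=mx$ and $m\ge1$.
\begin{enumerate}
\item The module $M=\Coker\sigma$ lies in $\Tcal_x$.
\item A finite dimensional module $N$ lies in $\Tbar_x$ if and only if $\Hom_A(\sigma,N)$ is surjective. Equivalently, a finite dimensional left module $E$ satisfies $DE\in\Tbar_x$ if and only if $\sigma\otimes_AE$ is injective.
\item If $x(N)>0$, then $\Hom_A(M,N)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the Nakayama functor. The cokernel of $\Hom_A(\sigma,N)$ is dual to $\Hom_A(N,\Ker\nu\sigma)$. Hence $\Hom_A(M,\Ker\nu\sigma)=0$ and
$$m\,x(N)=\dim\Hom_A(M,N)-\dim\Hom_A(N,\Ker\nu\sigma).$$
This gives (1), (3) and the inclusion of $\{N\mid \Hom_A(N,\Ker\nu\sigma)=0\}$ in $\Tbar_x$. Conversely, the formula shows that $x$ is negative on the image of any non-zero map $N\to\Ker\nu\sigma$. Finally, $\Hom_A(\sigma,DE)$ is the dual of $\sigma\otimes_AE$.
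\end{proof}

We will use the following results. Recall that a torsion class $\tor'$ \textbf{covers} a torsion class $\tor$ if $\tor\subsetneq\tor'$ and no torsion class lies strictly between them.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item \cite{AIR,As} Every functorially finite torsion class in $\fmod(A)$ is generated by one module, and it equals $\Tcal_x=\Tbar_x$ for some weight $x\neq0$.
\item \cite{DIJ} The algebra $A$ is $\tau$-tilting finite if and only if all torsion classes in $\fmod(A)$ are functorially finite. A torsion class covered by a functorially finite one is functorially finite.
\item \cite{Se} The algebra $A$ is $\tau$-tilting finite if and only if all its bricks are finite dimensional.
\item \cite[Theorem A]{MP2} If $A$ is not $E$-finite, then for some $\theta\in\mathbb{Z}^n$ there are infinitely many non-isomorphic $\theta$-stable modules with the same dimension vector.
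\end{enumerate}
\end{theorem}

Here a non-zero module $N$ in $\fmod(A)$ is \textbf{$\theta$-stable} if $\theta(N)=0$ and $\theta$ is negative on all its non-zero proper submodules.

\subsection{Ring epimorphisms and definable scalars}
A ring homomorphism $A\to C$ is a \textbf{ring epimorphism} if restriction of scalars $\Mod(C)\to\Mod(A)$ is fully faithful. Equivalently, $c\otimes1=1\otimes c$ in $C\otimes_AC$ for all $c\in C$. We then regard $\Mod(C)$ as a subcategory of $\Mod(A)$. For a map $\sigma$ between finitely generated projective modules, put
$$\Xcal_\sigma=\{X\in\Mod(A)\mid\Hom_A(\sigma,X)\text{ is bijective}\}.$$
This is the module category of the universal localisation $A_\sigma$, which is a finitely generated $\Kbb$-algebra, and $A\to A_\sigma$ is a ring epimorphism.

\begin{theorem}[{\cite[Proposition 3.3 and Theorem 3.5]{AMV1}, \cite{J}}]\label{reduction}
If $\sigma$ is presilting, then $A_\sigma$ is finite dimensional. If moreover $g(\sigma)\ne0$, then $A_\sigma$ has fewer than $n$ simple modules.
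\end{theorem}

For an $A$-module $Y$, let $\Ecal(Y)$ be the algebra of all $\Kbb$-linear operators on $Y$, acting on the right. It is an $A$-bimodule through the canonical map $A\to\Ecal(Y)$.

\begin{definition}[{\cite{P1}, \cite[Chapter 6]{P2}}]
An operator $b\in\Ecal(Y)$ is a \textbf{definable scalar} if there are a module $N$ in $\fmod(A)$ and elements $u,v\in N$ such that
$$\{(y,yb)\mid y\in Y\}=\{(f(u),f(v))\mid f\in\Hom_A(N,Y)\}.$$
The definable scalars form a subalgebra $\Def_A(Y)$ of $\Ecal(Y)$.
\end{definition}

Their relation to ring epimorphisms is due to Prest. We include the argument for the part we need.

\begin{lemma}[\cite{P1}]\label{epi scalars}
Let $A\to C$ be a ring epimorphism of $\Kbb$-algebras and let $Y$ be a $C$-module. Then every element of $C$ acts on $Y$ by an element of $\Def_A(Y)$. If $C$ is finite dimensional, then $\Def_C(Y)\subseteq\Def_A(Y)$.
\end{lemma}

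\begin{proof}
Let $c\in C$. Since $C_A$ is the directed union of its finite dimensional submodules, one of them, say $N$, contains $1$ and $c$ and satisfies $c\otimes1=1\otimes c$ in $N\otimes_AC$. Then $f(c)=f(1)c$ for all $f\in\Hom_A(N,Y)$, and every element of $Y$ has the form $f(1)$. This proves the first claim. The second holds because $\Hom_C(N,Y)=\Hom_A(N,Y)$ for all $N$ in $\fmod(C)$.
\end{proof}

\section{Algebras arising from semistable modules}

Let $\theta$ be a real weight. We call a module $Y$ in $\Mod(A)$ \textbf{$\theta$-semistable} if $\theta$ is non-positive on its finite dimensional submodules and non-negative on its finite dimensional quotients. By considering images, we see that
\begin{equation}\label{orth}
\Hom_A(\Tcal_\theta,Y)=0\qquad\text{and}\qquad\Hom_A(Y,\Fcal_\theta)=0.
\end{equation}
In this section we fix $\theta\ne0$ and a non-zero $\theta$-semistable module $Y$. We write $\bar A$ for the image of $A$ in $\Ecal(Y)$.

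In \cite[Proposition 3.3]{AMV1}, the cokernel of the ring epimorphism attached to a partial silting module is shown to be generated by that module. The following definition imposes a numerical version of this property on both sides.

\begin{definition}
A finite dimensional $A$-subbimodule $B$ of $\Ecal(Y)$ containing $\bar A$ is \textbf{admissible} if
$$B/\bar A\in\Tcal_\theta\qquad\text{and}\qquad D(B/\bar A)\in\Fcal_\theta.$$
\end{definition}

For instance, $\bar A$ is admissible. The next lemma allows us to speak of admissible algebras.

\begin{lemma}\label{basic}
Let $B$ be admissible. The following statements hold.
\begin{enumerate}
\item $B$ is a subalgebra of $\Def_A(Y)$.
\item $B$ lies in $\Fbar_\theta$ and $DB$ lies in $\Tbar_\theta$. Moreover, $DB$ is a quotient of a finite direct sum of copies of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The multiplication map $B\otimes_AB\to\Ecal(Y)/B$ factors through $(B/\bar A)\otimes_A(B/\bar A)$. The dual of this space is $\Hom_A(B/\bar A,D(B/\bar A))=0$. Hence $B$ is closed under multiplication.

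For $y\in Y$, let $\lambda_y:B\to Y$ be the $A$-linear map $b\mapsto yb$. If $f\in\Hom_A(B,Y)$, then $f-\lambda_{f(1)}$ vanishes on $\bar A$, so it is zero by \eqref{orth}. Thus the graph of $b\in B$ consists of the pairs $(f(1),f(b))$, and $b$ is a definable scalar.

(2) Since $B$ acts faithfully, the maps $\lambda_y$ have no common kernel. So $\Hom_A(\Tcal_\theta,B)=0$ by \eqref{orth}. For $\varphi\in DY$, the map $Y\to DB$ sending $y$ to $\varphi\circ\lambda_y$ is $A$-linear. Again by faithfulness, the images of these maps span $DB$. Hence $DB$ is a quotient of a finite direct sum of copies of $Y$, and $\Hom_A(DB,\Fcal_\theta)=0$.
\end{proof}

If $R$ is a module, then $\Ext^1_A(R,B)$ is a left $A$-module through the left action on $B$. Its submodules can be used to produce new definable scalars.

\begin{proposition}\label{enlarge}
Let $B$ be admissible. Suppose that $D\Ext^1_A(R,B)$ does not lie in $\Tbar_\theta$ for some $R$ in $\Tcal_\theta$. Then $B$ is properly contained in an admissible algebra.
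\end{proposition}

\begin{proof}
By assumption, $D\Ext^1_A(R,B)$ has a non-zero quotient in $\Fcal_\theta$. So there is a non-zero left submodule $U$ of $\Ext^1_A(R,B)$ with $DU\in\Fcal_\theta$. Since $D(Y\otimes_AU)\cong\Hom_A(Y,DU)$, it follows from \eqref{orth} that
\begin{equation}\label{tensor}
Y\otimes_AU=0.
\end{equation}

\textbf{Step 1: A bimodule extension.}
Under the isomorphism
$$\Ext^1_A(U\otimes_\Kbb R,B)\cong\Hom_\Kbb(U,\Ext^1_A(R,B)),$$
the inclusion of $U$ corresponds to a non-split exact sequence of right modules
$$\eta:\qquad 0\longrightarrow B\longrightarrow W\longrightarrow U\otimes_\Kbb R\longrightarrow 0.$$
Let $a\in A$. Since the inclusion of $U$ is $A$-linear, the pushout of $\eta$ along left multiplication by $a$ on $B$ is equivalent to its pullback along left multiplication by $a$ on $U\otimes_\Kbb R$. So these two maps are induced by an endomorphism of $W_A$. This endomorphism is unique, because $\Hom_A(R,B)=0$ by Lemma \ref{basic}(2). By uniqueness, the endomorphisms so obtained define a left action of $A$ on $W$, and $\eta$ becomes a sequence of bimodules.

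\textbf{Step 2: The action on $Y$.}
Consider the bilinear map
$$Y\times U\longrightarrow\Ext^1_A(R,Y),\qquad (y,u)\longmapsto(\lambda_y)_*(u).$$
It is $A$-balanced, since $\lambda_{ya}(b)=\lambda_y(ab)$. By \eqref{tensor} it is zero. Hence the pushout of $\eta$ along $\lambda_y$ splits, and $\lambda_y$ extends to an $A$-linear map $f_y:W\to Y$. The extension is unique, because $\Hom_A(R,Y)=0$. Uniqueness implies that $f_y$ depends linearly on $y$ and that $f_{ya}(w)=f_y(aw)$ for $a\in A$ and $w\in W$. Therefore the rule
$$y\,\pi(w)=f_y(w)$$
defines a bimodule homomorphism $\pi:W\to\Ecal(Y)$ which restricts to the inclusion of $B$.

\textbf{Step 3: The image is admissible.}
Let $B'=\pi(W)$. The bimodule $B'/B$ is a quotient of $U\otimes_\Kbb R$. Thus $B'/B$ is a quotient of a finite direct sum of copies of $R$, and $D(B'/B)$ embeds in a finite direct sum of copies of $DU$. Since $\Tcal_\theta$ and $\Fcal_\theta$ are closed under extensions, $B'$ is admissible. Finally, $B'\ne B$, for otherwise $\pi$ would split $\eta$.
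\end{proof}

To find a suitable module $R$, we use the \textbf{Cartan form} of an admissible algebra $B$, given by
$$\langle x,z\rangle_B=\sum_{i,j=1}^n x_iz_j\dim e_iBe_j,\qquad q_B(x)=\langle x,x\rangle_B.$$

\begin{lemma}\label{form}
Let $B$ be admissible and let $x$ be a rigid weight such that $DB\in\Tbar_x$ and $D(B/\bar A)\in\Fcal_x$. Let $\sigma:P_1\to P_0$ be presilting with $g(\sigma)=mx$ and $m\geq1$, and put $M=\Coker\sigma$. The following statements hold.
\begin{enumerate}
\item The sequence
\begin{equation}\label{resolution}
0\longrightarrow P_1\otimes_AB\longrightarrow P_0\otimes_AB\longrightarrow M\otimes_AB\longrightarrow0
\end{equation}
is exact, and $z(M\otimes_AB)=m\langle x,z\rangle_B$ for every weight $z$.
\item We have $q_B(x)\ge0$. If $q_B(x)=0$, then $Y$ lies in $\Xcal_\sigma$ and $x(DB)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\sigma\otimes_AB$ is injective by Lemma \ref{presilting}(2). The formula follows from $e_iA\otimes_AB\cong e_iB$.

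(2) Since $M$ lies in $\Tcal_x$, we have $\Hom_A(M,D(B/\bar A))=0$, that is, $M\otimes_A(B/\bar A)=0$. Hence the natural map $M\to M\otimes_AB$ is surjective, and $M\otimes_AB$ lies in $\Tcal_x$. So $m\,q_B(x)=x(M\otimes_AB)$ is non-negative, and it vanishes only if $M\otimes_AB=0$. In that case $\sigma\otimes_AB$ is an isomorphism by (1). As $Y$ is a $B$-module, $\Hom_A(\sigma,Y)\cong\Hom_B(\sigma\otimes_AB,Y)$ is then bijective. Moreover,
$$m\,x(DB)=\dim(P_0\otimes_AB)-\dim(P_1\otimes_AB)=0.\qedhere$$
\end{proof}

Let $L$ be the smallest subspace of $\Rbb^n$ which is defined over $\Qbb$ and contains $\theta$. Rational points are dense in $L$. If $\theta$ vanishes on a finite dimensional module, then so does every $x\in L$. Now, the submodules and quotients of a given finite dimensional module $N$ have only finitely many dimension vectors. So all $x\in L$ sufficiently close to $\theta$ take the same signs on them as $\theta$. For such $x$ we get
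\begin{equation}\label{near}
N\in\Tbar_x\iff N\in\Tbar_\theta\qquad\text{and}\qquad N\in\Fcal_x\iff N\in\Fcal_\theta.
\end{equation}
We can now prove the main result of this section.

\begin{theorem}\label{tower}
Suppose that all rational weights in some neighbourhood of $\theta$ are rigid. Then at least one of the following statements holds.
\begin{enumerate}
\item Every admissible algebra is properly contained in another one. In particular, $\Def_A(Y)$ contains an infinite chain $\bar A=B_0\subsetneq B_1\subsetneq\cdots$ of finite dimensional subalgebras.
\item The module $Y$ lies in $\Xcal_\sigma$ for some presilting map $\sigma$ with $g(\sigma)\neq0$, and $Y$ has a non-zero finite dimensional quotient on which $\theta$ vanishes.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B$ be admissible. By Lemma \ref{basic}(2) and \eqref{near}, there is an open neighbourhood $V$ of $\theta$ in $L$, not containing $0$, whose rational points satisfy the hypotheses of Lemma \ref{form}. Hence $q_B$ is non-negative on the rational points of $V$, and by continuity on all of $V$. We show that (2) holds if $q_B(\theta)=0$, and that $B$ can be enlarged if $q_B(\theta)>0$.

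\textbf{Case 1: $q_B(\theta)=0$.}
Then $\theta$ is a local minimum of the restriction of $q_B$ to $L$, so it lies in the radical of this quadratic form. The radical is a subspace of $L$ defined over $\Qbb$. By the minimality of $L$, it equals $L$, and $q_B$ vanishes on $L$. Applying Lemma \ref{form}(2) to a rational point of $V$, we obtain the first part of (2). The same lemma gives $x(DB)=0$ for all rational $x\in V$, whence $\theta(DB)=0$. So the non-zero module $DB$ does not lie in $\Tcal_\theta$. By Lemma \ref{basic}(2), it is a finite sum of homomorphic images of $Y$, and one of these does not lie in $\Tcal_\theta$. Thus $Y$ has a non-zero finite dimensional quotient $N$ with $\theta(N)\le0$. Semistability gives $\theta(N)=0$.

\textbf{Case 2: $q_B(\theta)>0$.}
Choose a rational weight $z$ with $z_i\le\theta_i$ for all $i$, so close to $\theta$ that $z$ is rigid and $\langle\theta,z\rangle_B>0$. Let $R$ be the cokernel of a presilting map whose class is a positive multiple of $z$. Then $R\in\Tcal_z\subseteq\Tcal_\theta$. Put $E=\Ext^1_A(R,B)$.

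Having fixed $z$ and $E$, choose a rational point $x\in V$ so close to $\theta$ that $\langle x,z\rangle_B>0$ and that \eqref{near} holds for $N=DE$. Let $\sigma$ and $M$ be as in Lemma \ref{form}. Then $z(M\otimes_AB)>0$, and Lemma \ref{presilting}(3) shows that
$$\Hom_A(R,M\otimes_AB)\ne0.$$
On the other hand, $\Hom_A(R,P_0\otimes_AB)=0$, because $B$ lies in $\Fbar_\theta$. For a finitely generated projective module $P$ there is a natural isomorphism $\Ext^1_A(R,P\otimes_AB)\cong P\otimes_AE$. Applying $\Hom_A(R,-)$ to \eqref{resolution}, we therefore get an exact sequence
$$0\longrightarrow\Hom_A(R,M\otimes_AB)\longrightarrow P_1\otimes_AE\xrightarrow{\ \sigma\otimes_AE\ }P_0\otimes_AE.$$
Hence $\sigma\otimes_AE$ is not injective. By Lemma \ref{presilting}(2), the module $DE$ does not lie in $\Tbar_x$, and by the choice of $x$ it does not lie in $\Tbar_\theta$. Proposition \ref{enlarge} now shows that $B$ is properly contained in an admissible algebra.
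\end{proof}

Read in the opposite direction, the theorem produces families of finite dimensional bricks from a single large module.

\begin{corollary}\label{limit}
Suppose that $\theta$ is positive on all non-zero finite dimensional quotients of $Y$ and that there is a maximal admissible algebra. The latter holds, for example, if $\Def_A(Y)$ is finite dimensional. Then $\theta$ is a limit of rational weights which are not rigid. In particular, $A$ has infinitely many non-isomorphic bricks of the same finite dimension.
\end{corollary}

\begin{proof}
Both alternatives in Theorem \ref{tower} fail, so its hypothesis fails. The last claim follows from Theorem \ref{known}(4), since stable modules are bricks.
\end{proof}

\section{Examples}

In the first example the construction recovers a ring epimorphism from \cite{AMV1}. The second shows that it goes beyond ring epimorphisms. We write $S_i$ for the top of $e_iA$.

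\begin{example}
Let $A$ be the algebra of upper triangular $2\times2$ matrices, let $Y=e_1A$ and $\theta=(1,-1)$. Then $\bar A=A$ and $q_A(x)=x_1^2+x_1x_2+x_2^2$, so that $q_A(\theta)=1$. The algebra $B=\Ecal(Y)=M_2(\Kbb)$ is admissible, since $B/A\cong S_1$ and $D(B/A)\cong S_2$. Its form $q_B(x)=(x_1+x_2)^2$ vanishes at $\theta$. The inclusion $A\to B$ is the ring epimorphism attached to the partial silting module $S_1$.
\end{example}

\begin{example}\label{not epi}
Let $A$ be given by the quiver with one arrow $c:1\to2$ and two loops $a,b$ at the vertex $2$, subject to $a^2=ab=ba=b^2=0$. Paths are composed from left to right. Put $F=\Kbb(t)$ and define a faithful module $Y$ by
$$Ye_1=F,\qquad Ye_2=F\oplus F,\qquad vc=(v,0),\qquad(v,w)a=(0,v),\qquad(v,w)b=(0,tv).$$
The paths $c$ and $ca$ induce an isomorphism $Ye_1\oplus Ye_1\to Ye_2$. The corresponding map is injective for submodules and surjective for quotients of $Y$. So $Y$ is semistable for $\theta=(2,-1)$. We have $q_A(x)=x_1^2+3x_1x_2+3x_2^2$, which is positive definite.

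Let $p\in e_2\Ecal(Y)e_1$ be the operator $(v,w)\mapsto v$. Then
$$cp=e_1,\qquad ap=bp=0,\qquad pca=a,\qquad pcb=b.$$
Hence $B=A\oplus\Kbb p\oplus\Kbb pc$ is a subbimodule of $\Ecal(Y)$. The module $B/A$ is uniserial of length two, with top $S_1$ and socle $S_2$, while $D(B/A)\cong S_2\oplus S_2$. So $B$ is admissible, and
$$q_B(x)=(x_1+2x_2)^2.$$
Thus $q_B(\theta)=0$, whereas $\theta(DB)=2\cdot4-5\neq0$. By Lemma \ref{form}(2), the weight $\theta$ is not rigid. This is detected by the form of $B$, but not by the form of $A$.

The inclusion $A\to B$ is not a ring epimorphism. Indeed, the idempotent $e_2-pc$ generates a direct summand of $B_A$ isomorphic to $S_2$, and so $B\otimes_A(B/A)\ne0$.
\end{example}

\section{Bricks over $\tau$-tilting infinite algebras}

In order to apply Theorem \ref{tower}, we need a large brick which is semistable for a non-zero weight. The brick below is a torsion-free, almost torsion module in the sense of \cite{AHL}, and the idea of obtaining it from a maximal torsion class which is not functorially finite is due to Sentieri (\cite{Se}). We give a complete argument, since we also have to find the weight.

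\begin{proposition}\label{large brick}
If $A$ is $\tau$-tilting infinite, then there are a weight $\theta\neq0$ and an infinite dimensional $\theta$-semistable brick.
\end{proposition}

\begin{proof}
By Theorem \ref{known}(2), some torsion class in $\fmod(A)$ is not functorially finite. If the union of a chain of torsion classes is functorially finite, then it is generated by one module, so it belongs to the chain. Zorn's lemma therefore yields a torsion class $\tor$ which is maximal among those that are not functorially finite. All strictly larger torsion classes are functorially finite, so none of them covers $\tor$, again by Theorem \ref{known}(2). Let $\fre$ be the torsion-free class corresponding to $\tor$. It is non-zero, since $\tor\neq\fmod(A)$.

\textbf{Step 1: The weight.}
Take a maximal chain of torsion classes strictly containing $\tor$. Its intersection is $\tor$, for otherwise the intersection would cover $\tor$. For each class $\ub$ in the chain, choose a weight $x_\ub$ of norm one with $\ub=\Tbar_{x_\ub}$. These weights form a net in the unit sphere, directed by reverse inclusion. Let $\theta$ be a cluster point of this net.

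If $N\in\tor$, then $x_\ub(N)\ge0$ for all $\ub$, so $\theta(N)\ge0$. Let $N\in\fre$. As $\ub$ decreases, the $\ub$-torsion submodule of $N$ becomes constant. Its final value lies in $\tor\cap\fre=0$. Hence $x_\ub(N)\le0$ for all sufficiently small $\ub$, and $\theta(N)\le0$.

\textbf{Step 2: The module.}
Let $\Tcal$ be the class of modules in $\Mod(A)$ which are sums of submodules from $\tor$, and let $\Fcal$ be the class of modules $Z$ with $\Hom_A(\tor,Z)=0$. By \cite[(4.4)]{CB}, $(\Tcal,\Fcal)$ is a torsion pair in $\Mod(A)$, and $\Fcal$ is closed under direct limits.

Fix a non-zero module $N\in\fre$. Consider the pairs $(Z,\alpha)$, where $Z\in\Fcal$ and $\alpha:N\to Z$ is a non-zero map with $\Coker\alpha\in\Tcal$. The identity of $N$ is an example. A morphism $(Z,\alpha)\to(Z',\alpha')$ is a map $h:Z\to Z'$ with $h\alpha=\alpha'$. There is at most one such morphism, because $\Hom_A(\Coker\alpha,Z')=0$.

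Every element $z\in Z$ lies in a finite dimensional submodule $Z_0\supseteq\alpha(N)$ with $Z_0/\alpha(N)\in\tor$. The inclusion is the only morphism $(Z_0,\alpha)\to(Z,\alpha)$, so $z$ is determined by the isomorphism class of the triple $(Z_0,\alpha,z)$. This bounds the cardinality of $Z$. The isomorphism classes of pairs thus form a set, partially ordered by the existence of a morphism. The direct limit of a chain of pairs is again a pair; the map from $N$ to the limit is non-zero because $N$ is finitely generated. By Zorn's lemma, there is a pair $(Y,\alpha)$ such that every morphism from it to another pair is an isomorphism. We claim that
\begin{itemize}
\item[$(*)$] every non-zero map $h:Y\to Z$ with $Z\in\Fcal$ is injective and has its cokernel in $\Fcal$.
\end{itemize}
Indeed, $h\alpha\neq0$, since $\Hom_A(\Coker\alpha,Z)=0$. Let $Z'/h(Y)$ be the torsion submodule of $\Coker h$. Then $Z'/h\alpha(N)$ is an extension of two modules in $\Tcal$, so $(Z',h\alpha)$ is a pair. Hence $h$ induces an isomorphism $Y\to Z'$, which proves $(*)$.

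Let $h$ be a non-zero endomorphism of $Y$. By $(*)$, it is injective and $\Coker h\in\Fcal$. The projection $Y\to\Coker h$ is not injective, so it is zero by $(*)$. Therefore $Y$ is a brick.

\textbf{Step 3: The module is large and semistable.}
Suppose that $Y$ is finite dimensional, and let $\tor'\supsetneq\tor$ be the smallest torsion class containing $\tor$ and $Y$. Let $\tor''$ be a torsion class with $\tor\subsetneq\tor''\subseteq\tor'$. Choose a non-zero module $Z$ of minimal dimension in $\tor''\cap\fre$. Since $Z\in\tor'$ and $\Hom_A(\tor,Z)=0$, there is a non-zero map $Y\to Z$. By $(*)$, it is injective and its cokernel lies in $\tor''\cap\fre$. By minimality, $Y\cong Z$, and so $\tor''=\tor'$. Thus $\tor'$ covers $\tor$, a contradiction.

Hence $Y$ is infinite dimensional, and $(*)$ gives $\Hom_A(Y,\fre)=0$. So the finite dimensional quotients of $Y$ lie in $\tor$, while its finite dimensional submodules lie in $\fre$. By Step 1, $Y$ is $\theta$-semistable.
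\end{proof}

For algebras which are not $E$-finite, the theorem of Mousavand and Paquette leads to a ring epimorphism by standard arguments.

\begin{proposition}\label{E-infinite}
If $A$ is not $E$-finite, then there is a ring epimorphism from $A$ to an infinite dimensional simple artinian $\Kbb$-algebra.
\end{proposition}

\begin{proof}
By Theorem \ref{known}(4), there are $\theta\in\mathbb{Z}^n$ and infinitely many non-isomorphic $\theta$-stable modules $N_i$ with the same dimension vector. By \cite{K} and \cite{SV}, every finite dimensional $\theta$-semistable module lies in $\Xcal_\sigma$ for some map $\sigma$ between finitely generated projective modules such that $g(\sigma)$ is a positive multiple of $\theta$. Membership in $\Xcal_\sigma$ is an open condition on a module variety, and such a variety is noetherian. After passing to an infinite subfamily, we may therefore assume that all $N_i$ lie in the same $\Xcal_\sigma$. Since $\theta$ vanishes on the finite dimensional modules in $\Xcal_\sigma$, each $N_i$ is a simple $A_\sigma$-module.

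Let $C$ be the image of $A_\sigma$ in $\prod_i\Ecal(N_i)$. This algebra is finitely generated and satisfies a polynomial identity. It has infinitely many simple modules, so it is infinite dimensional. In a finitely generated algebra, an ideal of finite codimension is finitely generated as a one-sided ideal. It follows that $C$ has an ideal $J$ which is maximal among the ideals of infinite codimension. It also follows that a product of two ideals of finite codimension has finite codimension, so $J$ is prime. By Posner's theorem (\cite[13.6.5]{MR}), inverting the non-zero central elements of $C/J$ gives a simple artinian algebra $S\supseteq C/J$. The map $A\to A_\sigma\to C/J\to S$ is a composition of ring epimorphisms.
\end{proof}

We are now ready to prove the main theorem.

\begin{theorem}\label{main}
The following statements are equivalent for a finite dimensional algebra $A$ over an algebraically closed field.
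\begin{enumerate}
\item $A$ is $\tau$-tilting finite.
\item For every brick $Y$ in $\Mod(A)$, the algebra $\Def_A(Y)$ is finite dimensional.
\end{enumerate}
More precisely, if $A$ is $\tau$-tilting infinite, then there is a brick $Y$ such that $\Def_A(Y)$ contains one of the following:
\begin{enumerate}
\item[(a)] an infinite dimensional simple artinian algebra which is the target of a ring epimorphism from $A$;
\item[(b)] an infinite strictly increasing chain of finite dimensional subalgebras containing the image of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ is $\tau$-tilting finite, then every brick $Y$ is finite dimensional by Theorem \ref{known}(3), and so is $\Def_A(Y)\subseteq\Ecal(Y)$. It remains to prove the last assertion, which we do by induction on the number $n$ of simple modules. Let $A$ be $\tau$-tilting infinite.

If $A$ is not $E$-finite, take the ring epimorphism $A\to S$ from Proposition \ref{E-infinite} and let $Y$ be the simple $S$-module. It is faithful over $S$, and $\End_A(Y)=\End_S(Y)$ is a division ring. So (a) holds by Lemma \ref{epi scalars}.

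Assume now that $A$ is $E$-finite. By Proposition \ref{large brick}, there is an infinite dimensional brick $Y$ which is semistable for a weight $\theta\neq0$. All rational weights are rigid, so Theorem \ref{tower} applies. Its first alternative gives (b). In the second alternative, $Y$ is a module over $C=A_\sigma$ for a presilting map $\sigma$ with $g(\sigma)\ne0$. By Theorem \ref{reduction}, $C$ is a finite dimensional algebra with fewer than $n$ simple modules. Since $Y$ is an infinite dimensional brick over $C$, this algebra is $\tau$-tilting infinite by Theorem \ref{known}(3). By induction, $C$ has a brick $Y'$ satisfying (a) or (b). As $A\to C$ is a ring epimorphism, $Y'$ is a brick over $A$, and $\Def_C(Y')\subseteq\Def_A(Y')$ by Lemma \ref{epi scalars}. Hence $Y'$ satisfies (a) or (b) over $A$.
\end{proof}

We finish by describing the distance between this theorem and the conjectures from the introduction.

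\begin{remark}\label{remains}
(1) The generic brick conjecture asserts that (a) can always be achieved. By the proof above, a counterexample has a finite dimensional universal localisation with a semistable brick for which no admissible algebra is maximal. The same is true of a counterexample to Demonet's conjecture, because $E$-finiteness passes to $A_\sigma$ for presilting $\sigma$ by the description of the fan of a $\tau$-tilting reduction in \cite{As}. Both conjectures would therefore follow if the bricks of Proposition \ref{large brick} always had a maximal admissible algebra. We do not know whether they do.

(2) The union $B_\infty$ of a chain of admissible algebras is the target of a ring epimorphism from $A$ whenever $B_\infty$ is $\theta$-semistable as an $A$-module. Indeed, for each member $B$ of the chain we then have $\Hom_A(B_\infty,D(B/\bar A))=0$, and passing to the direct limit gives $B_\infty\otimes_A(B_\infty/\bar A)=0$. Example \ref{not epi} shows that an admissible algebra need not have this property. We do not know whether every $\tau$-tilting infinite algebra has a ring epimorphism with infinite dimensional target.
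\end{remark}

\end{document}
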